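\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\mfd}{\mathfrak{d}}
\newcommand{\mff}{\mathfrak{f}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\mfs}{\mathfrak{S}}
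\newcommand{\rmn}{\mathrm{N}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pair}[1]{\langle#1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[A trace identity for the Stark and Harris--Venkatesh conjectures]
{The Stark and Harris--Venkatesh conjectures for imaginary dihedral
forms: compatibility from a trace identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of R.~Zhang's theorem that the Petersson norm and
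the Harris--Venkatesh norms of an imaginary dihedral newform $f$ of
weight $1$ are regulators of one unit. We show that the traces of
$|f(z)|^2$ and of $f(z)f^*(pz)$, for $p$ inert, are theta series of the
same cycle of pairs of CM elliptic curves. The cycle is produced by
finite Fourier analysis, with no case distinctions on ramification.
Optimal forms, the comparison of invariant pairings, and Stark's formula
for $L$-values are not needed. The unit has denominator dividing a power
of $6N$, where $N$ is the level, and works for every prime $p\nmid 6N$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Two conjectures attach a unit to a newform of weight $1$. The conjecture
of Stark \cite{stark-1975,stark-1980}, applied to the adjoint
representation, expresses the Petersson norm as the logarithm of a unit.
The conjecture of Harris--Venkatesh \cite{hv} expresses the derived Hecke
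operator at $p$ through the reduction of a unit modulo $p$. For dihedral
forms, cases of the second conjecture were proved by
Darmon--Harris--Rotger--Venkatesh \cite{dhrv} and, up to sign, by
Lecouturier \cite{lecouturier-hv}. Zhang proved it for all imaginary
dihedral forms \cite{zhang-1} and then showed that for these forms the
two units coincide \cite{zhang-2}. We give a direct proof of this last
result, which does not assume either conjecture.

Let $f=\sum a_nq^n$ be a cuspidal newform of weight $1$ and level $N$,
let $f^*=\sum\overline{a}_nq^n$, and let $\Z[f]$ be the ring of integers
of its coefficient field $\Q(f)$. Let $\rho_f$ be the representation of
$G_\Q$ in which an arithmetic Frobenius at $\ell\nmid N$ has trace
$a_\ell$. Write $F$ for the field cut out by the trace-free adjoint
$\Ad(\rho_f)$, and $M\subset\Ad(\rho_f)$ for the $\Z[f]$-span of the
elements $x_\sigma:=2\rho_f(\sigma)-\tr\rho_f(\sigma)$, $\sigma\in G_\Q$.
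By Dirichlet's unit theorem,
\[
  \calu\big(\Ad(\rho_f)\big)
  :=\Hom_{\Z[f][G_\Q]}\big(M,\calo_F^\times\otimes\Z[f]\big)
\]
has rank $1$ over $\Z[f]$. Such tensor products are written additively.

Throughout, $v$ denotes either the place $\infty$ given by
$\Qbar\subset\C$ or a place of $\Qbar$ above a prime $p\nmid 6N$. We put
$p=-1$ when $v=\infty$, and use the following notation.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & v=\infty & v\mid p\\ \hline
 \sigma_v & \text{complex conjugation } c & \text{an arithmetic Frobenius}\\
 \log_v & \log|\cdot| & \text{reduction into } \F_p^\times\otimes\Z[1/6]\\
 z_v & -\overline{z} & pz\\
 \calp_v & \int_{X(1)}(\,\cdot\,)\,\frac{dx\,dy}{y}
   & \text{the Shimura class } \mfs_p
\end{array}
\]
The functional $\mfs_p$ on $S_2(\Gamma_0(p))$ is recalled in
Section~\ref{subsec:finite}. Let $\Tr$ be the trace from $\Gamma_0(Np)$
to $\Gamma_0(p)$, taken in weight $(1,1)$ for $v=\infty$ and in weight
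$2$ otherwise. The Petersson norm
$\norm{f}_\R^2=\int_{X_0(N)}|f|^2\,dx\,dy/y$ and the Harris--Venkatesh
norm $\norm{f}^2_{\F_p^\times}$ are the two cases of
$\calp_v\big(\Tr(f(z)f^*(z_v))\big)$. The regulators $\Reg_\R(u)$ and
$\Reg_{\F_p^\times}(u)$ are the two cases of $\log_v u(x_{\sigma_v})$.
For finite $v$, both quantities lie in $\F_p^\times\otimes\Z[f][1/6N]$.

The form $f$ is \emph{imaginary dihedral} if
$\rho_f=\Ind_{G_K}^{G_\Q}(\chi)$ for an imaginary quadratic field $K$.

\begin{theorem}
\label{thm:main}
Suppose that the weight-$1$ newform $f$ of level $N$ is imaginary
dihedral.
\begin{enumerate}[(a)]
\item Exactly one $u_f\in\calu(\Ad(\rho_f))\otimes\Q$ satisfies
\[
  \norm{f}^2_\R=\Reg_\R(u_f),
\]
and this equality persists when an element of $\Aut(\C)$ is applied to
the coefficients of $f$ and of $u_f$.
\item This element lies in $\calu(\Ad(\rho_f))\otimes\Z[1/6N]$, and for
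every prime $p\nmid 6N$,
\[
  \norm{f}^2_{\F_p^\times}=\Reg_{\F_p^\times}(u_f).
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} contains \cite[Theorem~1]{zhang-2}, where the
identity in (b) is stated for large $p$. It also gives the
Harris--Venkatesh conjecture for $f$, with a multiplier dividing a power
of $6N$.

\begin{remark}
\label{rem:conventions}
Two conventions matter in an exact identity. First, both norms must be
taken at the same level. We use $\Gamma_0(N)$, as in \cite{dhrv} and in
the restatement of Zhang's theorem in \cite{zhang-3}. The trace displayed
in \cite{zhang-2} starts from $\Gamma_1(N)$; using that group in both
norms multiplies them, and $u_f$, by one integer. Second, $\mfs_p$
carries a universal sign, which depends on the orientation of the Shimura
covering and on the normalization of Serre duality. We take the sign for
which Lemma~\ref{lem:shimura} holds as written. The other choice inserts
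a minus sign in (b).
\end{remark}

The main step is a formula for the trace itself, before $\calp_v$ is
applied. Let $\xi=\chi/\chi^c$, which is non-trivial because $f$ is
cuspidal, and let $R$ be the ring of all algebraic integers with $6N$
inverted. For lattices $\Lambda',\Lambda\subset K$, let
$\Theta_v(\Lambda',\Lambda)$ be the theta series of the group of
homomorphisms from $\C/\Lambda'$ to $\C/\Lambda$. These are viewed as real
tori if $v=\infty$, and are reduced modulo $v$ if $p$ is inert in $K$. A
\emph{$\xi$-divisor} is an $R$-linear combination of homothety classes of
lattices on which $G_K$ acts through $\xi$. Precise definitions are in
Section~\ref{subsec:cm}.

\begin{theorem}
\label{thm:trace}
There are finitely many lattices $\Lambda_i'$ and $\xi$-divisors $Z_i$,
independent of $v$, such that
\[
  \Tr\big(f(z)f^*(z_v)\big)=
  \begin{cases}
    \chi(\sigma_vc)\sum_i\Theta_v(\Lambda_i',Z_i)
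      &\text{if }\sigma_v\notin G_K,\\
    0&\text{if }\sigma_v\in G_K.
  \end{cases}
\]
For $\iota\in\Aut(\C)$, the same identity holds for $f^\iota$,
$\chi^\iota$, and the divisors obtained by applying $\iota$ to the
coefficients of the $Z_i$.
\end{theorem}

Theorem~\ref{thm:main} follows because the period of
$\Theta_v(\Lambda',Z)$ is, at every $v$, a fixed multiple of $\log_v$ of
the modular discriminant evaluated on $Z$
(Proposition~\ref{prop:period}).

Zhang's proof takes a different route. It constructs an auxiliary
two-variable optimal form, evaluates its two periods, and matches them
with the Stark unit through a refinement of Stark's formula for
$L'(\xi,0)$. It then returns to $f$ by a uniqueness theorem modulo $p-1$
for invariant pairings of automorphic representations. Much of this rests
on \cite{zhang-1}. Working with $f$ itself appears to require a local
calculation for each type of ramification (cf.\ \cite{zhang-3}). We avoid
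it by observing that \emph{every} Schwartz function on $2\times2$
matrices that is invariant under the integral Weil representation is a
combination of lattices of homomorphisms, integrally and equivariantly
(Proposition~\ref{prop:lattices}). The coefficients never have to be
computed, since they are the same for all $v$.

Several ideas come from earlier work. For unramified $\chi$ and odd
discriminant, a trace identity at finite places is obtained from the Weil
representation in \cite[Theorem~2.2]{dhrv}. Over $\C$, the spanning of
invariants by self-dual lattices is due to Nebe--Rains--Sloane \cite{nrs}
and Skoruppa (see Bieker \cite{bieker}), and is close to Howe's work on
the unramified theta correspondence \cite{howe}. We need control of
denominators and of the torus action in addition.
Proposition~\ref{prop:period} is essentially known, and we include a
proof. At $v=\infty$ it is the theta integral of
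Dixon--Kaplunovsky--Louis \cite{dkl}, which Ehlen \cite{ehlen} applied to
Petersson products of binary theta series; our unfolding is a classical
version of \cite[Theorem~4]{zhang-2}. At finite $v$ it is a form of
\cite[Theorem~5.4]{dhrv}, and we keep the strategy used there of comparing
Hecke relations, which goes back to Mazur \cite{mazur}, Merel
\cite{merel}, and Lecouturier \cite{lecouturier}.

No theorem of \cite{dhrv,zhang-1,zhang-2,zhang-3} is used below. We rely
on the classical theories of theta series, modular curves, and complex
multiplication, on Kronecker's first limit formula, and on results of
Mazur and Emerton in weight $2$ and prime level, chiefly
Theorem~\ref{thm:mazur}. The theory of higher Eisenstein elements behind
the earlier proof also depends on that theorem.

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\section{A formula for periods of theta series}
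\label{sec:periods}

\subsection{CM divisors}
\label{subsec:cm}

Let $\calo$, $\rmn$, $\Cl$, and $\wh K$ be the ring of integers, norm,
class group, and finite ad\`eles of $K$. For $s\in\wh K^\times$, let
$\norm{s}\in\Q_{>0}$ be the norm of the ideal $(s)$. The Artin map sends
uniformizers to arithmetic Frobenius elements. Through it, $\chi$ is a
character of $\wh K^\times/K^\times$ and $\xi(s)=\chi(s/\overline s)$.

All lattices $\Lambda\subset K$ are assumed to be $\calo$-stable locally
at the primes not dividing $N$. We normalize covolumes by
$\vol(\calo)=1$, so $\vol(s\Lambda)=\norm{s}\vol(\Lambda)$. A \emph{CM
divisor} is a finite $R$-linear combination $Z$ of homothety classes
$[\Lambda]$, and functions of $[\Lambda]$ are extended linearly to CM
divisors. We call $Z$ a \emph{$\xi$-divisor} if $s^{-1}Z=\xi(s)Z$ for all
$s\in\wh K^\times$. As $\xi\ne1$, a $\xi$-divisor has degree $0$ on each
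$\wh K^\times$-orbit.

Let $E_\Lambda$ be the elliptic curve $\C/\Lambda$, regarded over
$\Qbar$. It has good reduction everywhere. Suppose that $g\in G_K$
restricts to the Artin symbol of $s$. The main theorem of complex
multiplication \cite[Theorem~5.4]{shimura} identifies $E_\Lambda^g$ with
$E_{s^{-1}\Lambda}$ in such a way that $g$ acts on torsion points as
$s^{-1}\colon K/\Lambda\to K/s^{-1}\Lambda$. With $\Delta$ the modular
discriminant, put
\[
  d(\Lambda):=\vol(\Lambda)^6\,\Delta(\Lambda)/\Delta(\calo)
  \in\Qbar^\times.
\]
Applying the main theorem to the natural quasi-isogeny
$E_\Lambda\to E_{\Lambda'}$, and using the homogeneity of $\Delta$, we get
\begin{equation}
\label{eq:reciprocity}
  \left(\frac{d(\Lambda)}{d(\Lambda')}\right)^{g}
  =\frac{d(s^{-1}\Lambda)}{d(s^{-1}\Lambda')},
  \qquad
  d(\alpha\Lambda)=(\overline\alpha/\alpha)^6\,d(\Lambda)
  \quad(\alpha\in K^\times).
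\end{equation}
So $d(\Lambda)$ lies in the maximal abelian extension $H$ of $K$
unramified outside $N$. For $\sigma\in G_\Q\smallsetminus G_K$, the number
\[
  \delta_\sigma(\Lambda):=d(\Lambda)^{1+\sigma}
\]
depends only on $[\Lambda]$.

Let $\e(z)=e^{2\pi iz}$. Each $X\in\Hom_\Z(\Lambda',\Lambda)$ has the form
$\zeta\mapsto\overline x\zeta+y\overline\zeta$ with $x,y\in K$, and we set
\[
  \Theta_\infty(\Lambda',\Lambda):=\sum_{X}
  \e\left(\frac{\vol\Lambda'}{\vol\Lambda}
  \big(\rmn(x)z-\rmn(y)\overline z\big)\right).
\]
This is the Siegel theta series of an even unimodular lattice of
signature $(2,2)$, so it has weight $(1,1)$ for $\SL_2(\Z)$. For
supersingular curves $E',E$ over $\overline\F_p$, set
\[
  \Theta(E',E):=\sum_{X\in\Hom(E',E)}\e(z\deg X)\in M_2(\Gamma_0(p)).
\]
Then $T_\ell\Theta(E',E)=\Theta(E',T_\ell E)$ for primes $\ell\ne p$
\cite[Section~5]{gross}. If $v$ lies above an inert prime, the reductions
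of the $E_\Lambda$ are supersingular, and $\Theta_v(\Lambda',\Lambda)$
denotes $\Theta$ of the reductions of $E_{\Lambda'}$ and $E_\Lambda$.

\begin{proposition}
\label{prop:period}
If $\sigma_v\notin G_K$ and $Z$ is a CM divisor of degree $0$, then for
every $\Lambda'$,
\[
  \calp_v\big(\Theta_v(\Lambda',Z)\big)
  =-\frac1{12}\log_v\delta_{\sigma_v}(Z).
\]
\end{proposition}

\subsection{The archimedean place}

\begin{proof}[Proof of Proposition~\ref{prop:period} for $v=\infty$]
Let $\cale(z,s)=\sum_{\Gamma_\infty\backslash\SL_2(\Z)}\Im(\gamma z)^s$,
also viewed as a function of homothety classes of lattices. Kronecker's
limit formula reads
\[
  \cale(z,s)=1+\frac{s}{12}\log\big(\Im(z)^{12}|\Delta(z)|^2\big)+O(s^2).
\]
Since $\deg Z=0$, it gives $\cale(Z,s)=\frac{s}{12}\log\delta_c(Z)+O(s^2)$.

Rescale all lattices to have Euclidean area $1$. The term of $X$ in
$\Theta_\infty$ becomes $\e(\det X\cdot\Re z)\exp(-\pi|X|^2\Im z)$, where
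$|X|$ is the Hilbert--Schmidt norm. The terms $X=0$ cancel in
$\Theta_\infty(\Lambda',Z)$, which therefore decays exponentially at the
cusp. The maps $\Lambda'\to\Lambda$ of rank $1$ are
$\zeta\mapsto\Im(\overline\alpha\zeta)\beta$, with $\alpha\in\Lambda'$
primitive and taken up to sign, and $0\ne\beta\in\Lambda$. Such a map has
norm $|\alpha||\beta|$. Unfolding for $\Re s>1$ thus gives
\[
  \calp_\infty\big(\Theta_\infty(\Lambda',Z)\,\cale(\cdot,s)\big)
  =\pi^{-s}\Gamma(s)\cdot\cale(\Lambda',s)\cdot2\zeta(2s)\,\cale(Z,s).
\]
Continue both sides to $s=0$ and use $2\zeta(0)=-1$.
\end{proof}

\subsection{The finite places}
\label{subsec:finite}

Let $n$ be the prime-to-$6$ part of $p-1$. Identify
$\F_p^\times\otimes\Z[1/6]$ with $\Z/n$, and write
$\log\colon\F_p^\times\to\Z/n$ for the resulting map. Pushing out
$X_1(p)\to X_0(p)$ along $\log$ gives the Shimura covering $Y$, an
\'etale $\Z/n$-torsor over $X_0(p)_{\Z[1/6p]}$. The Shimura class is its
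image in $H^1(X_0(p)_{\Z/n},\calo)$, viewed by Serre duality as a
functional on cusp forms $g\leftrightarrow g\,dq/q$
\cite[Section~3.1]{hv}. For primes $\ell\ne p$, put
$\eta_\ell=T_\ell-\ell-1$.

\begin{lemma}
\label{lem:shimura}
If $g\in M_2(\Gamma_0(p))$ has integer coefficients, then
\[
  \mfs_p(\eta_\ell\,g)=a_0(g)\,(\ell-1)\log\ell.
\]
\end{lemma}

\begin{proof}
Work over $\Z[\zeta_p]/n$. Trivialize $Y$ over the cusps
$C=\{\infty,0\}$ by the points $\zeta_p\in\G_m/q^{\Z}$ and
$q\in\G_m/q^{p\Z}$ of order $p$ on the Tate curves. This lifts $\mfs_p$ to
a class $\wt\mfs\in H^1(X_0(p),\calo(-C))$, that is, to a functional on
all forms of weight $2$.

Let $\pi_1,\pi_2\colon X_0(p\ell)\to X_0(p)$ be the finite flat degeneracy
maps. An $\ell$-isogeny is bijective on points of order $p$, so
$\pi_1^*Y\cong\pi_2^*Y$. (This holds in characteristic $0$ and extends
over $\Z[1/6p]$ by normality, so $\ell\mid n$ is allowed.) Hence
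$\pi_2^*\wt\mfs-\pi_1^*\wt\mfs$ is the coboundary of the function on the
cusps of $X_0(p\ell)$ that compares the two trivializations. Its value at
an isogeny of Tate curves is $\log\kappa$, where the chosen point of the
source maps to $\kappa$ times that of the target.

The isogeny with kernel $\mu_\ell$ is induced by the $\ell$-th power map
of $\G_m$. It has $\kappa=\ell$ at $\infty$ and $\kappa=1$ at $0$. The
other $\ell$ isogenies are induced by the identity of $\G_m$. They have
$\kappa=1$ at $\infty$ and $\kappa=\ell$ at $0$. Taking the trace along
$\pi_1$, we find that $\wt\mfs\circ\eta_\ell$ is the coboundary of the
function $(\log\ell,\ \ell\log\ell)$ on $C$. Now pair this with the
residues $(a_0(g),-a_0(g))$ of $g\,dq/q$. The result is the stated
formula, up to the universal sign fixed in Remark~\ref{rem:conventions}.
\end{proof}

Let $\calx$ be the free abelian group on the isomorphism classes of
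supersingular curves over $\overline\F_p$. It is a module over the Hecke
algebra $\T$ of $M_2(\Gamma_0(p))$. Let $I\subset\T$ be the Eisenstein
ideal, generated by the $\eta_\ell$ and $T_p-1$.

\begin{theorem}[{Mazur \cite{mazur}, Emerton
\cite[Theorems~0.5 and~1.14]{emerton}}]
\label{thm:mazur}
For each prime $\lambda\mid n$, the completion of $\calx$ at
$(I,\lambda)$ is free of rank $1$ over the completion of $\T$.
\end{theorem}

Thus the degree gives an isomorphism $\calx/(I,n)\calx\cong\Z/n$. The
generator $T_p-1$ can be omitted here. Indeed $T_p^2=1$, so otherwise
there would be an eigenform modulo some $\lambda\mid n$ with
$a_\ell=\ell+1$ and $a_p=-1$. Its difference with the Eisenstein series
would be a non-zero series in $q^p$. By \cite[Lemma~II.5.9]{mazur} such a
series comes from a form of weight $2$ and level $1$, and there is none in
characteristic $\lambda\ge5$. So the divisors $\eta_\ell E$ generate the
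degree-$0$ part of $\calx$ modulo $n$.

\begin{proof}[Proof of Proposition~\ref{prop:period} for finite $v$]
Give each supersingular curve its model over $\F_{p^2}$ with Frobenius
$-p$, so that all homomorphisms are defined over $\F_{p^2}$. Let $E_0$ be
the reduction of $E_\calo$, with an invariant differential
$\omega_0\neq0$. For any supersingular $E$, choose an isogeny
$\varphi\colon E\to E_0$ of degree prime to $p$ and put
\[
  \delta(E):=(\deg\varphi)^{12}
  \left(\frac{\Delta(E,\varphi^*\omega_0)}{\Delta(E_0,\omega_0)}
  \right)^{p+1}\in\F_p^\times.
\]
This does not depend on $\varphi$, because an endomorphism of $E_0$
multiplies $\omega_0$ by an element of $\F_{p^2}$ whose norm is its
degree. Every homothety class contains a lattice $\Lambda\subset\calo$ of
index prime to $p$. Taking for $\varphi$ the reduction of
$E_\Lambda\to E_\calo$ shows that $\delta_{\sigma_v}(\Lambda)$ is a
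$v$-adic unit whose reduction is $\delta$ of the reduction of $E_\Lambda$.

It now suffices to prove $\mfs_p(\Theta(E',D))=-\frac1{12}\log\delta(D)$
for $D\in\calx$ of degree $0$, and we may take $D=\eta_\ell E$. The left
side is then $(\ell-1)\log\ell$ by Lemma~\ref{lem:shimura}. For the right
side, the identity
$\Delta(\ell z)\prod_{b\bmod\ell}\Delta(\frac{z+b}{\ell})
=\pm\Delta(z)^{\ell+1}$ and the $q$-expansion principle give
\[
  \prod_{\varphi\colon E''\to E}\Delta(E'',\varphi^*\omega)
  =\pm\ell^{-12\ell}\Delta(E,\omega)^{\ell+1},
\]
the product being over the $\ell+1$ isogenies of degree $\ell$ onto $E$.
Since $\ell^{p+1}=\ell^2$ in $\F_p$, we obtain
$\delta(\eta_\ell E)=\ell^{12(\ell+1)}\ell^{-24\ell}=\ell^{-12(\ell-1)}$,
as required.
\end{proof}

\section{The trace identity}
\label{sec:trace}

\subsection{Traces in the Weil representation}

Let $\Z_N=\prod_{\ell\mid N}\Z_\ell$, $K_N=K\otimes\Z_N$,
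$\calo_N=\calo\otimes\Z_N$, and $V=K_N^2$. Let $\psi$ be the component at
the primes dividing $N$ of the standard additive character of the
ad\`eles of $\Q$. For $\nu_1,\nu_2\in\Z_N^\times$, the form
$Q(x,y)=\nu_1\rmn(x)+\nu_2\rmn(y)$ on $V$ has square discriminant. Its
Weil representation $\omega_Q$ of $\SL_2(\Z_N)$ is given on Schwartz
functions by
\[
  \begin{psmallmatrix}1&b\\0&1\end{psmallmatrix}\Psi=\psi(bQ)\Psi,
  \qquad
  \begin{psmallmatrix}a&0\\0&a^{-1}\end{psmallmatrix}\Psi(X)=\Psi(aX),
  \qquad
  \begin{psmallmatrix}0&1\\-1&0\end{psmallmatrix}\Psi=\pm\wh\Psi.
\]
The same formulas hold at each $\ell\mid N$ separately, with the sign $+$
when $Q$ is split \cite{weil}, \cite[Section~1]{jl}.

Let $\mff$ be the conductor of $\chi$ and $\mfd$ the different of $K$, so
that $N=\rmn(\mff\mfd)$. For $x\in K_N$, put
$\phi(x)=\prod_{\mfl\mid\mff}\chi_\mfl(x_\mfl)^{-1}$ if $x$ lies in
$\calo_N$ and is a unit at each $\mfl\mid\mff$, and $\phi(x)=0$ otherwise.
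Define
\[
  \Phi(x,y):=\phi(x)\overline{\phi(y)}.
\]
This function is fixed by the subgroup $U\subset\SL_2(\Z_N)$ of matrices
that are upper triangular modulo $N$. Indeed, $Q$ is integral on its
support, it is invariant under scaling by $\Z_N^\times$, and $\wh\Phi$ is
supported on $x,y\in(\overline\mff\mfd)^{-1}\calo_N$, where $NQ$ is
integral. These three facts handle the upper unipotent, diagonal, and
lower unipotent elements, which generate $U$. We may therefore form
\[
  \Tr_Q\Phi:=\sum_{\gamma\in\SL_2(\Z_N)/U}\omega_Q(\gamma)\Phi.
\]

\begin{lemma}
\label{lem:local}
We have $\Tr_{\kappa Q}\Phi=\Tr_Q\Phi$ for $\kappa\in\Z_N^\times$. If $Q$
is anisotropic at some $\ell\mid N$, then $\Tr_Q\Phi=0$.
\end{lemma}

\begin{proof}
The representation $\omega_{\kappa Q}$ is $\omega_Q$ composed with
conjugation by $\diag(\kappa,1)$, which preserves $\SL_2(\Z_N)$ and $U$.
If $Q$ is anisotropic at $\ell$, it is isometric there to the norm form of
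the quaternion division algebra. An $\SL_2(\Z_\ell)$-invariant function on
that algebra is supported where $Q$ is integral, that is, on the maximal
order $L$. So is its Fourier transform. The function is thus periodic
under the dual lattice $L^\vee\supsetneq L$, and must vanish.
\end{proof}

\subsection{Invariants and lattices}

Identify $V$ with $\End_{\Z_N}(K_N)$ by letting $(x,y)$ act as
$\zeta\mapsto\overline x\zeta+y\overline\zeta$. Then
$\det=\rmn(x)-\rmn(y)$. Composition on the left with $s\in\calo_N^\times$
sends $(x,y)$ to $(\overline sx,sy)$, so $\Phi(sX)=\xi(s)\Phi(X)$. Put
\[
  \Psi:=\Tr_{\det}\Phi.
\]
This function is $R$-valued and $\omega_{\det}$-invariant. Since
$X\mapsto sX$ scales $\det$ by a unit, Lemma~\ref{lem:local} gives
$\Psi(sX)=\xi(s)\Psi(X)$. The next proposition uses only these three
properties.

An \emph{$N$-lattice} is a lattice in $K$ that equals $\calo$ locally away
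from $N$. We identify it with its closure in $K_N$, so that
$\Hom(\Lambda',\Lambda)\subset V$ for $N$-lattices $\Lambda',\Lambda$.

\begin{proposition}
\label{prop:lattices}
There is a finite expansion
\[
  \Psi=\sum_{\Lambda',\Lambda}\mu(\Lambda',\Lambda)\,
  \one_{\Hom(\Lambda',\Lambda)}
\]
over pairs of $N$-lattices of equal covolume, with coefficients in $R$
satisfying $\mu(\Lambda',s\Lambda)=\xi(s)\mu(\Lambda',\Lambda)$ for
$s\in\calo_N^\times$.
\end{proposition}

\begin{proof}
Fix a basis $e_1,e_2$ of $\calo$ and the alternating form with
$\pair{e_1,e_2}=1$. In the coordinates $(\alpha,\beta)=(Xe_1,Xe_2)$ we
have $\det X=\pair{\alpha,\beta}$. Take the partial Fourier transform
\[
  \Psi^\flat(\alpha,\beta)
  :=\int_{K_N}\Psi(\alpha,\beta')\,\psi(\pair{\beta,\beta'})\,d\beta',
\]
where $\calo_N$ has measure $1$. It turns $\psi(b\det)\Psi$ into
$\Psi^\flat(\alpha,\beta+b\alpha)$ and $\wh\Psi$ into
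$\Psi^\flat(-\beta,\alpha)$. So $\Psi^\flat$ is an $R$-valued function
invariant under the linear action of $\SL_2(\Z)$ on pairs. For large $k$
it is a function of pairs in the finite group $N^{-k}\calo/N^k\calo$,
extended by zero.

Consider a subgroup $\Lambda/N^k\calo$ of this group. Choose a basis
$\lambda_1,\lambda_2$ of $\Lambda$ with
$\pair{\lambda_1,\lambda_2}=\vol\Lambda$ and
$N^k\calo=m\Z\lambda_1+m'\Z\lambda_2$, where $m=m_\Lambda$ divides $m'$.
The $\SL_2(\Z)$-orbits of generating pairs of the subgroup are classified
by
\[
  [\alpha,\beta]_\Lambda:=\pair{\alpha,\beta}/\vol\Lambda
  \in(\Z/m)^\times.
\]
To see this, move the $\lambda_2$-coordinates of the pair to $(0,1)$.
Then $\alpha=i\lambda_1$ with $i$ a unit modulo $m$, and subtracting a
multiple of $\alpha$ from $\beta$ gives the pair $(i\lambda_1,\lambda_2)$.

It follows that there are unique functions
$g_\Lambda\colon\Z/m_\Lambda\to R$, supported on the units, such that
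\begin{equation}
\label{eq:triangular}
  \Psi^\flat(\alpha,\beta)=\sum_{N^k\calo\subset\Lambda\subset N^{-k}\calo}
  \one_\Lambda(\alpha)\one_\Lambda(\beta)\,
  g_\Lambda\big([\alpha,\beta]_\Lambda\big).
\end{equation}
Indeed, every summand is $\SL_2(\Z)$-invariant, and only lattices
containing $\Lambda$ contribute at a generating pair of
$\Lambda/N^k\calo$. We can therefore solve for the $g_\Lambda$ by
descending induction on $\Lambda$.

The relation $\Psi(sX)=\xi(s)\Psi(X)$ transforms into
$\Psi^\flat(s\alpha,s\beta/\rmn(s))=\xi(s)\Psi^\flat(\alpha,\beta)$. This
substitution preserves $\pair{\alpha,\beta}$, so uniqueness in
\eqref{eq:triangular} gives $g_{s\Lambda}=\xi(s)g_\Lambda$.

Finally, expand $g_\Lambda(i)=\sum_b\wh g_\Lambda(b)\psi(bi)$ over
$b\in\frac1m\Z\cap[0,1)$. The coefficients lie in $R$ because $m$ divides
a power of $N$. Put $D=\vol\Lambda$ and $\Lambda'=\Z e_1+\Z(be_1+De_2)$.
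This is an $N$-lattice of covolume $D$ which depends only on $b$ and $D$.
The set $\Hom(\Lambda',\Lambda)$ is defined by $\alpha\in\Lambda$ and
$\beta\in D^{-1}(\Lambda-b\alpha)$. As $D^{-1}\Lambda$ has measure $D$ and
dual $\Lambda$,
\[
  \one_{\Hom(\Lambda',\Lambda)}^\flat(\alpha,\beta)
  =D\,\one_\Lambda(\alpha)\one_\Lambda(\beta)\,
  \psi\big(b[\alpha,\beta]_\Lambda\big).
\]
So we may take $\mu(\Lambda',\Lambda)=\wh g_\Lambda(b)/D$ for these pairs,
and $\mu=0$ for all others.
\end{proof}

\subsection{Global theta series}

Extend each Schwartz function $\Phi'$ on $V$ to $\wh K^2$ by the
characteristic functions of $\calo_\ell^2$ for $\ell\nmid N$, and extend
$\phi$ likewise. For $a,b\in\wh K^\times$, put
\[
  \theta_{a,b}(\Phi'):=\sum_{x,y\in K}\Phi'(ax,by)\,
  \e\big(\norm{a}\rmn(x)z+\norm{b}\rmn(y)z_v\big).
\]
This is a theta series for the form $\norm{a}\rmn(x)+p\norm{b}\rmn(y)$ on
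$K^2$. In the coordinates $(ax,by)$ on $V$, that form becomes
\[
  Q_{a,b}(x,y)=\nu(a)\rmn(x)+p\,\nu(b)\rmn(y),
  \qquad \nu(a):=\norm{a}/\rmn(a_N)\in\Z_N^\times.
\]
Away from $N$ the lattice of summation has level $|p|$. The transformation
law of theta series therefore reads
$\theta_{a,b}(\Phi')|\gamma=\theta_{a,b}(\omega_{Q_{a,b}}(\gamma^{-1})\Phi')$
for $\gamma\in\Gamma_0(p)$. Since
$\Gamma_0(p)/\Gamma_0(Np)=\SL_2(\Z_N)/U$, we get
\begin{equation}
\label{eq:trace-theta}
  \Tr\theta_{a,b}(\Phi)=\theta_{a,b}\big(\Tr_{Q_{a,b}}\Phi\big).
\end{equation}

When $\sigma_v\notin G_K$, choose $t\in\wh K^\times$ with Artin symbol
$\sigma_vc$, taking $t=1$ for $v=\infty$.

\begin{lemma}
\label{lem:hom}
Suppose $\sigma_v\notin G_K$. Then $\rmn(t_\ell)=-\norm{t}/p$ for every
prime $\ell\ne p$. For $r,s\in\wh K^\times$, put
\begin{equation}
\label{eq:ab}
  a=\overline r/\overline s,\qquad b=\overline r/(st).
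\end{equation}
Then for all $N$-lattices $\Lambda',\Lambda$ of equal covolume,
\[
  \theta_{a,b}\big(\one_{\Hom(\Lambda',\Lambda)}\big)
  =\Theta_v(r\Lambda',s\Lambda).
\]
\end{lemma}

\begin{proof}
Let $j$ be the map $\zeta\mapsto t^{-1}\overline\zeta$ of $\wh K$. For
$X=\overline x+yj$ with $x,y\in K$, the composite $s^{-1}Xr$ is
$\zeta\mapsto\overline{ax}\,\zeta+by\,\overline\zeta$. So, at each prime
$\ell$, the map $X$ sends $r\Lambda'$ into $s\Lambda$ exactly when
$(ax,by)$ lies in the support of $\one_{\Hom(\Lambda',\Lambda)}$. At
$\ell\nmid N$ this uses that $K$ is unramified, so that
$\End_{\Z_\ell}(\calo_\ell)$ corresponds to $\calo_\ell^2$. This proves
the lemma for $v=\infty$.

Let $v$ be finite, and let $E_0$ be the reduction of $E_\calo$. By the
main theorem of complex multiplication, $\sigma_v=(\sigma_vc)c$ carries
$E_\calo$ to $E_{t^{-1}\calo}$ and acts on torsion points by $j$. Modulo
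$v$, this action is that of the Frobenius isogeny, of degree $p$. Compose
it with the reduction of the natural quasi-isogeny
$E_{t^{-1}\calo}\to E_\calo$. We obtain an element of the quaternion
algebra $B=\End(E_0)\otimes\Q$ which has degree $p/\norm{t}$ and acts as
$j$ on the rational Tate modules $K_\ell$, $\ell\ne p$. Degree equals
determinant, which proves the first claim. Also $B=K\oplus Kj$.

Viewed as a quasi-homomorphism between the reductions of $E_{r\Lambda'}$
and $E_{s\Lambda}$, the element $X=\overline x+yj\in B$ has degree
\[
  \norm{r/s}\big(\rmn(x)+p\norm{t}^{-1}\rmn(y)\big)
  =\norm{a}\rmn(x)+p\norm{b}\rmn(y).
\]
The curves are supersingular, so $X$ is a homomorphism if and only if it
respects the Tate modules for all $\ell\neq p$ and its degree is
$p$-integral. The first condition was identified above. As $p$ is inert,
the two summands of the degree have $p$-adic valuations of opposite
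parity, so the second condition says that $ax,by\in\calo_p$. The two theta
series now agree term by term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Let $w_K=|\calo^\times|$. Sorting Hecke's series
$f=\sum_{\mathfrak a}\chi(\mathfrak a)q^{\rmn\mathfrak a}$ by ideal
classes gives
\[
  f=w_K^{-1}\sum_{a\in\Cl}\chi(a)\sum_{x\in K}\phi(ax)\,
  \e\big(\norm{a}\rmn(x)z\big),
\]
where sums over $\Cl$ run over id\`elic representatives. The terms $x=0$
vanish if $\mff\ne1$ and cancel if $\mff=1$. Hence
\begin{equation}
\label{eq:product}
  f(z)f^*(z_v)=w_K^{-2}\sum_{a,b\in\Cl}\chi(a/b)\,\theta_{a,b}(\Phi),
\end{equation}
and each summand depends only on the classes of $a$ and $b$.

Suppose that the summand of $(a,b)$ has non-zero trace. By
\eqref{eq:trace-theta} and Lemma~\ref{lem:local}, the rational number
$-p\norm{b/a}$ is a local norm from $K$ at each $\ell\mid N$. At
$\ell\nmid Np$ it is a unit times a norm, and hence a norm. If $p$ were
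split, this negative number would be a norm at every finite prime,
contradicting Hilbert reciprocity. This settles the case
$\sigma_v\in G_K$.

Now let $\sigma_v\notin G_K$. By the first claim of Lemma~\ref{lem:hom},
the positive number $\norm{a/(tb)}$ is a local norm at all places other
than $p$. By Hilbert reciprocity and Hasse's norm theorem it is a global
norm. The class of $a/(tb)$ thus contains an ideal of norm $1$, and such
an ideal has the form $(s/\overline s)$. With $r=\overline as$, the
classes of $a$ and $b$ are given by \eqref{eq:ab}. The non-empty fibers of
the map $\Cl^2\to\Cl^2$ defined by \eqref{eq:ab} all have size
$h_2=|\Cl[2]|$.

For $a,b$ as in \eqref{eq:ab} we have $\chi(a/b)=\chi(t)\xi(s)$. Moreover
$\nu(t)=-p$, so $Q_{a,b}=\nu(a)\det$, and $\Tr_{Q_{a,b}}\Phi=\Psi$ by
Lemma~\ref{lem:local}. Take the trace of \eqref{eq:product} and apply
Proposition~\ref{prop:lattices} and Lemma~\ref{lem:hom} to obtain
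\begin{align*}
  \Tr\big(f(z)f^*(z_v)\big)
  &=\chi(t)\sum_{r\in\Cl}\sum_{\Lambda'}\Theta_v(r\Lambda',Z_{\Lambda'}),\\
  Z_{\Lambda'}&:=\frac1{w_K^2h_2}\sum_{s\in\Cl}\xi(s)
  \sum_\Lambda\mu(\Lambda',\Lambda)[s\Lambda].
\end{align*}
The divisors $Z_{\Lambda'}$ do not depend on $v$. They have coefficients
in $R$, since $w_K^2h_2$ divides a power of $6$. By the equivariance of
$\mu$, the term of $s$ depends only on its class, so each $Z_{\Lambda'}$
is a $\xi$-divisor.

Finally, $\iota\in\Aut(\C)$ replaces $\psi$ by $\psi(\kappa\,\cdot)$ for
some $\kappa\in\Z_N^\times$. Hence
$\Psi^\iota=\Tr_{\kappa\det}\Phi^\iota=\Tr_{\det}\Phi^\iota$, and the
argument applies to $f^\iota$ with the coefficients $\mu^\iota$.
\end{proof}

\section{Proof of the compatibility theorem}
\label{sec:proof}

Let $Z=\sum_iZ_i$ be the sum of the $\xi$-divisors of
Theorem~\ref{thm:trace}. That theorem and Proposition~\ref{prop:period}
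give
\begin{equation}
\label{eq:norms}
  \calp_v\big(\Tr(f(z)f^*(z_v))\big)=\log_vU(\sigma_v)
\end{equation}
for every $v$, where $U(\sigma)\in H^\times\otimes R$ is defined by
\[
  U(\sigma):=
  \begin{cases}
    -\frac1{12}\chi(\sigma c)\,\delta_\sigma(Z)&\text{if }\sigma\notin G_K,\\
    0&\text{if }\sigma\in G_K.
  \end{cases}
\]
It remains to show that $x_\sigma\mapsto U(\sigma)$ defines an element of
$\calu(\Ad(\rho_f))\otimes\Z[1/6N]$. We begin with a form of the classical
construction of elliptic units.

\begin{lemma}
\label{lem:unit}
There is an $\epsilon\in\calo_H^\times\otimes\Qbar$ on which $G_K$ acts
through $\xi$, such that $(1+\sigma)\epsilon=\delta_\sigma(Z)$ for all
$\sigma\notin G_K$.
\end{lemma}

\begin{proof}
Let $K^1\subset K^\times$ be the subgroup of norm $1$. Choosing a lattice
in each homothety class defines $d(Z)\in H^\times\otimes\Qbar$. By
\eqref{eq:reciprocity}, its class modulo $K^1\otimes\Qbar$ is independent
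of the choices, and $G_K$ acts on that class through $\xi$. Let $\epsilon$
be the $\xi$-isotypic component of $d(Z)$. Since $G_K$ fixes $K^1$ and
$\xi\ne1$, the element $\epsilon$ is independent of the choices. The
difference $d(Z)-\epsilon$ lies in $K^1\otimes\Qbar$, which is killed by
$1+\sigma$. So $(1+\sigma)\epsilon=\delta_\sigma(Z)$.

Fix a prime $\ell$. By weak approximation, we can choose the lattices so
that any two in the same $\wh K^\times$-orbit agree at $\ell$. For two
such lattices, the natural quasi-isogeny $E_\Lambda\to E_{\Lambda'}$ is
prime to $\ell$. By good reduction, $d(\Lambda)/d(\Lambda')$ is then a
unit above $\ell$. As $Z$ has degree $0$ on each orbit, $d(Z)$ has
valuation $0$ at all places above $\ell$, and hence so does $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Realize $\rho_f$ over $\Qbar$ by $\rho_f(g)=\diag(\chi(g),\chi^c(g))$ for
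$g\in G_K$ and $\rho_f(c)=e_{12}+e_{21}$, where the $e_{ij}$ are the
matrix units. In $\Ad(\rho_f)$, the group $G_K$ acts on $e_{12}$ through
$\xi$, and $c$ exchanges $e_{12}$ and $e_{21}$. The formulas
\[
  u(e_{12})=-\tfrac1{24}\epsilon,\qquad
  u(e_{21})=-\tfrac1{24}c\epsilon,\qquad
  u(e_{11}-e_{22})=0
\]
therefore define an element $u$ of the line
$\Hom_{G_\Q}(\Ad(\rho_f),\calo_F^\times\otimes\Qbar)$. For
$\sigma\in G_K$ the matrix $x_\sigma$ is diagonal, while for
$\sigma\notin G_K$,
\[
  x_\sigma=2\chi(\sigma c)e_{12}+2\chi^c(\sigma c)e_{21}
  =2\chi(\sigma c)(1+\sigma)e_{12}.
\]
By Lemma~\ref{lem:unit}, $u(x_\sigma)=U(\sigma)$ in $H^\times\otimes\Qbar$
for all $\sigma$.

The roots of unity in $H$ have order dividing a power of $2N$, and
$H^\times/\calo_H^\times$ is torsion-free. So $H^\times\otimes R$ embeds
in $H^\times\otimes\Qbar$ and meets $\calo_H^\times\otimes\Qbar$ in
$\calo_H^\times\otimes R$. Taking $G_F$-invariants, we conclude that
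$u(x_\sigma)=U(\sigma)$ lies in $\calo_F^\times\otimes R$.

Let $\iota\in\Aut(\C)$ act on coefficients. By the last assertion of
Theorem~\ref{thm:trace}, the same construction for $f^\iota$ gives the map
$u^\iota\colon x_\sigma^\iota\mapsto(1\otimes\iota)u(x_\sigma)$. Equation
\eqref{eq:norms} at $v=\infty$ then says
\begin{equation}
\label{eq:conjugates}
  \norm{f^\iota}_\R^2=\Reg_\R(u^\iota).
\end{equation}
Suppose that $\iota$ fixes $\Q(f)$. An isomorphism
$\rho_f^\iota\cong\rho_f$ identifies $x_\sigma^\iota$ with $x_\sigma$.
Then $u^\iota$ and $u$ lie on one line and have the same non-zero
regulator $\norm{f}_\R^2$, so they are equal. Hence every $u(x_\sigma)$
has coefficients in $R\cap\Q(f)=\Z[f][1/6N]$.

The restriction $u_f$ of $u$ to $M$ thus belongs to
$\calu(\Ad(\rho_f))\otimes\Z[1/6N]$. Part (a) is \eqref{eq:conjugates};
uniqueness holds because $\calu(\Ad(\rho_f))$ has rank $1$ and
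$\norm{f}_\R^2\neq0$. The identity in (b) is \eqref{eq:norms} at a place
above $p$, since $\F_p^\times\otimes\Z[f][1/6N]$ embeds in
$\F_p^\times\otimes R$ by faithful flatness.
\end{proof}

\begin{remark}
The normalizations can be checked on $f=\eta(z)\eta(23z)$. Here
$\norm{f}_\R^2=3\log\varepsilon$, where $\varepsilon$ is the real root of
$\varepsilon^3=\varepsilon+1$ \cite{stark-1975}. For $p=11$, the trace of
$f(z)f(11z)$ is $-g$ with $g=\eta(z)^2\eta(11z)^2$.
Lemma~\ref{lem:shimura}, applied with $\ell=2$ to the form
$1+12q^2+\cdots$ of level $11$, gives $12\,\mfs_{11}(g)=\log2$ in $\Z/5$.
So $\norm{f}^2_{\F_{11}^\times}=-3\log2$. The root of the cubic in
$\F_{11}$ is $6=2^{-1}$, and this value is again $3\log\varepsilon$.
\end{remark}

\begin{thebibliography}{DHRV22}

\bibitem[Bie21]{bieker}
P.~Bieker, \emph{Invariants for the Weil representation and modular units
for orthogonal groups of signature $(2,2)$}, arXiv:2108.08107.

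\bibitem[DHRV22]{dhrv}
H.~Darmon, M.~Harris, V.~Rotger, and A.~Venkatesh, \emph{The derived Hecke
algebra for dihedral weight one forms}, Michigan Math. J. \textbf{72}
(2022), 145--207.

\bibitem[DKL91]{dkl}
L.~Dixon, V.~Kaplunovsky, and J.~Louis, \emph{Moduli dependence of string
loop corrections to gauge coupling constants}, Nuclear Phys. B
\textbf{355} (1991), 649--688.

\bibitem[Ehl15]{ehlen}
S.~Ehlen, \emph{Vector valued theta functions associated with binary
quadratic forms}, arXiv:1505.02693.

\bibitem[Eme02]{emerton}
M.~Emerton, \emph{Supersingular elliptic curves, theta series and weight
two modular forms}, J. Amer. Math. Soc. \textbf{15} (2002), 671--714.

\bibitem[Gro87]{gross}
B.~H. Gross, \emph{Heights and the special values of $L$-series}, Number
theory (Montreal, 1985), CMS Conf. Proc. \textbf{7}, 1987, 115--187.

\bibitem[HV19]{hv}
M.~Harris and A.~Venkatesh, \emph{Derived Hecke algebra for weight one
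forms}, Exp. Math. \textbf{28} (2019), 342--361.

\bibitem[How79]{howe}
R.~Howe, \emph{$\theta$-series and invariant theory}, Proc. Sympos. Pure
Math. \textbf{33}, Part~1, 1979, 275--285.

\bibitem[JL70]{jl}
H.~Jacquet and R.~P. Langlands, \emph{Automorphic forms on
$\mathrm{GL}(2)$}, Lecture Notes in Math. \textbf{114}, Springer, 1970.

\bibitem[Lec21]{lecouturier}
E.~Lecouturier, \emph{Higher Eisenstein elements, higher Eichler formulas
and rank of Hecke algebras}, Invent. Math. \textbf{223} (2021), 485--595.

\bibitem[Lec22]{lecouturier-hv}
E.~Lecouturier, \emph{On triple product $L$-functions and a conjecture of
Harris--Venkatesh}, arXiv:2206.05560.

\bibitem[Maz77]{mazur}
B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math.
Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 33--186.

\bibitem[Mer96]{merel}
L.~Merel, \emph{L'accouplement de Weil entre le sous-groupe de Shimura et
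le sous-groupe cuspidal de $J_0(p)$}, J. Reine Angew. Math. \textbf{477}
(1996), 71--115.

\bibitem[NRS06]{nrs}
G.~Nebe, E.~M. Rains, and N.~J.~A. Sloane, \emph{Self-dual codes and
invariant theory}, Springer, 2006.

\bibitem[Shi71]{shimura}
G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic
functions}, Princeton University Press, 1971.

\bibitem[Sta75]{stark-1975}
H.~M. Stark, \emph{$L$-functions at $s=1$. II}, Adv. Math. \textbf{17}
(1975), 60--92.

\bibitem[Sta80]{stark-1980}
H.~M. Stark, \emph{$L$-functions at $s=1$. IV}, Adv. Math. \textbf{35}
(1980), 197--235.

\bibitem[Wei64]{weil}
A.~Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math.
\textbf{111} (1964), 143--211.

\bibitem[Zha23a]{zhang-1}
R.~Zhang, \emph{The Harris--Venkatesh conjecture for derived Hecke
operators I: imaginary dihedral forms}, arXiv:2301.00570.

\bibitem[Zha23b]{zhang-2}
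R.~Zhang, \emph{The Harris--Venkatesh conjecture for derived Hecke
operators II: a unified Stark conjecture}, arXiv:2305.08956.

\bibitem[Zha23c]{zhang-3}
R.~Zhang, \emph{The Harris--Venkatesh conjecture for derived Hecke
operators III: local constants}, arXiv:2301.00612, version of August 2026.

\end{thebibliography}

\end{document}
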